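\documentclass[a4paper,leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thmIntr}{Theorem}
\renewcommand{\thethmIntr}{\Alph{thmIntr}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}

\def\bA{\mathbb{A}}
\def\bC{\mathbb{C}}
\def\bP{\mathbb{P}}
\def\bR{\mathbb{R}}
\def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}}
\def\cB{\mathcal{B}}
\def\cH{\mathcal{H}}
\def\cI{\mathcal{I}}
\def\cK{\mathcal{K}}
\def\cO{\mathcal{O}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Curves of prescribed gonality on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for every $n\geq2$, every complex projective $K3$ surface is dominated by a degree $n$ cover of the plane with monodromy group $S_n$. It follows that any finite set of points lies on a curve of gonality exactly $n$. For a $K3$ surface over a number field, it follows that over a single finite extension the points of degree $n$ are dense for every $n\geq2$. We also show that $K3$ surfaces in every characteristic are dominated by double planes. This extends a theorem of Moretti, who treated $n=2$ for complex $K3$ surfaces of Picard rank one.
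\end{abstract}

\maketitle

\section*{Introduction}

In this note we show that a $K3$ surface contains curves of any given gonality $n\geq2$ through any given points.

Moretti \cite{moretti} recently proved that on a complex $K3$ surface of Picard rank one there are hyperelliptic curves through arbitrarily many general points. Our first result removes the restrictions on the gonality, on the surface and on the points.

\begin{thmIntr}\label{gonthm}
Let $X$ be a complex projective $K3$ surface and let $n\geq2$. Every finite subset of $X$ lies on an integral curve whose normalization has gonality exactly $n$.
\end{thmIntr}

The arithmetic counterpart is the following.

\begin{thmIntr}\label{arithm}
Let $X$ be a $K3$ surface over a number field $k$. There is a finite extension $k'$ of $k$ such that, for every $n\geq2$, the closed points of degree $n$ with Galois group $S_n$ are Zariski dense in $X_{k'}$.
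\end{thmIntr}

Thus the potential density degree set $\wp(X/k)$ of Viray and Vogt \cite{virayvogt} contains every $n\geq2$. The only degree left undecided is $n=1$, which is the potential density conjecture. For $n=2$, Theorem~\ref{arithm} is proved in geometric Picard rank one in \cite[Thm.~B]{moretti}, where the case of quartics is credited to Corvaja and Zucconi. When $X^{[n]}$ has a rational Lagrangian fibration, its rational points are potentially dense by work of Hassett--Tschinkel \cite{ht} and Gong \cite{gong}. In Picard rank one and degree $2d$, this requires $d(n-1)$ to be a square.

The two theorems are deduced from the existence of suitable rational surfaces in the Hilbert scheme $X^{[n]}$. This is our main result.

\begin{thmIntr}\label{mainthm}
Let $X$ be a complex projective $K3$ surface and let $n\geq2$. There is a rational surface $P\subset X^{[n]}$ whose incidence correspondence is integral, has monodromy group $S_n$ over $P$, and dominates $X$.
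\end{thmIntr}

The case of $n=2$ and Picard rank one is \cite[Thm.~C]{moretti}. The range of $n$ is optimal, since $X$ is not uniruled. The higher degrees do not follow formally from degree two. For instance, if $C$ is hyperelliptic of genus at least $3$, then $C\times\bP^1$ is a double plane, but no triple plane dominates it, because $C$ has no base point free $g^1_3$. The general relation between such covers and connecting families of curves is studied in \cite{CLM}.

For $n=2$ we can also drop the assumption on the ground field.

\begin{thmIntr}\label{charp}
Let $X$ be a $K3$ surface over an algebraically closed field of any characteristic. Then $X$ is dominated by an integral separable double cover of $\bP^2$, and every finite subset of $X$ lies on an integral curve of gonality at most two. On a $K3$ surface over a global function field, separable quadratic points are Zariski dense after a finite extension.
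\end{thmIntr}

We do not know whether Theorem~\ref{mainthm} holds in every characteristic when $n\geq3$.

Let us outline the argument. The idea of looking for $P$ in a second contraction of the Hilbert scheme, supplied by the work of Bayer and Macr\`i \cite{bm}, is Moretti's. He uses the boundary of the movable cone. For $n\geq3$ the main difficulty is that the incidence correspondence may be reducible: along a rational curve of $X^{[n]}$, some of the $n$ points may stay fixed. We use the boundary of the \emph{nef} cone instead. A dimension count with the symplectic form shows that a fixed point would avoid the curve traced by the moving ones. Placing it on that curve then contradicts extremality. In the presence of a Lagrangian fibration, the same count applies to the image of a ruled divisor under fibrewise multiplication. Extremal curves of primitive class also cannot break under reduction modulo $p$, and this gives Theorem~\ref{charp}.

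The link between $n$-gonal curves on $X$ and rational curves in $X^{[n]}$ has been studied in \cite{ck,klm}, among others. The projective bundles of extensions that we use come from \cite[\S9, \S14]{bm}, and the dimension count is in the spirit of Mumford \cite{mumford} and Voisin \cite{voisin}. We rely on the density of rational curves proved by Chen--Gounelas--Liedtke \cite{cgl} and, for $n\geq3$, by Beri--Mongardi--Pacienza \cite{bmp}.

Section~\ref{sec:nef} constructs families of projective spaces in $X^{[n]}$ and computes their monodromy. Section~\ref{sec:main} proves Theorem~\ref{mainthm}, and Section~\ref{sec:p} treats positive characteristic. The applications are in Section~\ref{sec:app}.

\section{The nef cone of the Hilbert scheme}\label{sec:nef}

Let $X$ be a projective $K3$ surface of Picard rank $\rho$, let $n\geq2$, and put $M=X^{[n]}$. In \S\ref{ss:lattice} and \S\ref{ss:stab} the ground field is any algebraically closed field. From \S\ref{ss:rulings} to the end of Section~\ref{sec:main} it is $\bC$.

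A rational map $T\dashrightarrow M$ from an irreducible variety has an incidence correspondence $Y_T\subset T\times X$. We call $T$ \emph{full} if $Y_T\to T$ is generically \'etale with monodromy group $S_n$, and \emph{covering} if $Y_T$ dominates $X$.

\subsection{The lattice}\label{ss:lattice}

We use the same letter for a class in $\NS(X)_\bR$ and the class it induces on $M$, and we set $\delta=-c_1(\cO_X^{[n]})$. The \emph{class} of a smooth complete curve $T\to M$ is the pair $(C,e)$, where $C\in\NS(X)$ is the push-forward of $Y_T$ and $e=\delta\cdot T$. Thus
\[
(H-t\delta)\cdot(C,e)=H\cdot C-te .
\]
A general nontrivial fibre of the Hilbert--Chow morphism $M\to X^{(n)}$ has class $r=(0,-1)$. A pencil of degree $n$ on a smooth curve $C\subset X$ of genus $g$ has class $(C,n+g-1)$.

Let $\Lambda=\bZ\oplus\NS(X)\oplus\bZ$ be the Mukai lattice, of signature $(2,\rho)$, and let $v=(1,0,1-n)$. We identify $H-t\delta$ with $(t,-H,(n-1)t)\in v^\perp_\bR$, whose square is $H^2-2(n-1)t^2$. We identify $(C,e)$ with $(0,-C,e)\in\Lambda/\bZ v$. The intersection pairing is then the Mukai pairing. By Riemann--Roch, the class of $T$ is the Mukai vector of $R\mathrm{pr}_{X*}\cI_{Y_T}$ modulo $v$.

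A \emph{wall} is a hyperplane $a^\perp\cap v_\bR^\perp$ with
\[
a\in\Lambda\setminus\bZ v,\qquad a^2\geq-2,\qquad 0\leq(a,v)\leq n-1 .
\]
The walls are locally finite in the open positive cone of $v^\perp_\bR$ and cut it into \emph{chambers}. Over $\bC$, the ample cone of $M$ is a chamber \cite[Thm.~12.1]{bm}. By a \emph{facet} we mean a codimension one face of the nef cone that meets the open positive cone.

\begin{lem}\label{pell}
Let $L$ be ample with $L^2=2d$, and put $\tau=\sqrt{d/(n-1)}$. If $d(n-1)$ is not a square, some wall crosses the segment $\{L-t\delta: 0<t<\tau\}$.
\end{lem}

\begin{proof}
Choose positive integers with $x^2-d(n-1)y^2=1$. The class $a=(-dy^2,xyL,-x^2)$ satisfies $a^2=0$ and $(a,v)=1$. It is orthogonal to $L-t\delta$ for $t=2dxy/(x^2+d(n-1)y^2)$, which lies in $(0,\tau)$.
\end{proof}

We call a class $(C,e)$ \emph{induced} if $C\neq0$ and it is the class of a curve in $X^{[n-1]}$.

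\begin{lem}\label{induced}
A nef class $H-t\delta$ on $M$ with $t>0$ is positive on every induced class.
\end{lem}

\begin{proof}
Let $T\to X^{[n-1]}$ have class $(C,e)$ with $C\neq0$, and let $x$ be a general point of a curve in the image of $Y_T$. The union $Y_T\cup(T\times\{x\})$ is flat of degree $n$ over $T$. It defines a curve in $M$ of class $(C,e+\mu)$, where $\mu\geq1$ is the length of $Y_T\cap(T\times\{x\})$. Hence $H\cdot C-te\geq t\mu>0$.
\end{proof}

\subsection{Stability of ideal sheaves}\label{ss:stab}

We use the following facts on Bridgeland stability conditions on $X$. They hold in every characteristic; see \cite{bridgeland}, and \cite{myy,families} for general ground fields.
\begin{enumerate}
\item The Mukai vector of a stable object has square at least $-2$. Stability of an object is an open condition on the stability condition, semistability is a closed one, and the walls for a fixed Mukai vector are locally finite.
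\item Over the set of central charges whose kernel is negative definite and contains no $(-2)$-class, the space of stability conditions is a covering \cite[Cor.~1.3]{bayer}.
\item If all ideal sheaves $\cI_\xi$, $\xi\in M$, are semistable of phase $1$ and $\operatorname{Im}Z=(w,\cdot)$, then $w$ is nef on $M$. This is the positivity lemma \cite[Lem.~3.3]{bmproj}, \cite{bcz}.
\end{enumerate}

For $w\in v_\bR^\perp$ with $w^2>0$, and $u\in w^\perp\subset\Lambda_\bR$ with $u^2>0$ and $(u,v)>0$, put
\[
Z_{u,w}=-(u,\cdot)+i(w,\cdot).
\]
Its kernel is negative definite. For fixed $w$, the admissible $u$ form a convex cone containing $v$. We call $w$ \emph{generic} if $w^\perp\cap\Lambda=\bZ v$.

\begin{lem}\label{stable}
There is a chamber $\cA$ with the following property. If $w\in\cA$, and either $u=v$ or $w$ is generic, then all the $\cI_\xi$ are stable of phase $1$ for some stability condition with central charge $Z_{u,w}$. In particular the closure of $\cA$ consists of nef classes, and over $\bC$ the chamber $\cA$ is the ample cone.
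\end{lem}

\begin{proof}
Let $\omega$ be an integral ample class with $\omega^2>2$. Write $\omega\cdot\NS(X)=m\bZ$ with $m>0$, and choose $\beta\in\NS(X)$ with $\omega\cdot\beta=-m$. For the geometric stability condition attached to $(\beta,\omega)$ in \cite[\S6]{bridgeland}, $\operatorname{Im}Z$ takes values in $m\bZ$, and $\cI_\xi$ lies in the heart with $\operatorname{Im}Z=m$. A nonzero subobject of $\cI_\xi$ is a sheaf which is not zero-dimensional, so it also has $\operatorname{Im}Z=m$. Every nontrivial quotient therefore has phase $1$, and $\cI_\xi$ is stable.

By (1), all the $\cI_\xi$ remain stable after a small general perturbation. Acting by $\widetilde{\mathrm{GL}}{}_2^+(\bR)$, we may then assume that they have phase $1$ and that $Z=Z_{u,w}$ with $w$ generic. By (3), $w$ lies in the positive cone. Let $\cA$ be its chamber.

It suffices to check that stability is preserved along two kinds of paths, both of which lift by (2). First let $u$ vary, with $w$ fixed and generic. The stable factors of a semistable object of class $v$ have classes in $w^\perp\cap\Lambda=\bZ v$, so there is only one factor. Next let $w$ vary in $\cA$, with $u=v$. The classes $a_i$ of the stable factors satisfy
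\[
a_i^2\geq-2,\qquad (a_i,w)=0,\qquad (a_i,v)>0,\qquad \textstyle\sum(a_i,v)=2n-2 .
\]
If there were two or more, one of them would define a wall through $w$. So in both cases no object of class $v$ becomes strictly semistable, and (1) concludes.
\end{proof}

\subsection{Rulings}\label{ss:rulings}

We now work over $\bC$. We write $\Omega$ for the symplectic form on any Hilbert scheme of $X$ induced by a fixed $2$-form $\Omega_X$.

\begin{lem}\label{mumford}
Let $\pi:Q\to U$ be a smooth projective morphism of smooth varieties with fibres $\bP^c$. Let $\psi:Q\dashrightarrow X^{[m]}$ be generically finite on the general fibre. Then $\psi^*\Omega=\pi^*\eta$ for a $2$-form $\eta$ on $U$, and the image of $\psi$ has dimension at most $2m-c$.
\end{lem}

\begin{proof}
The form $\psi^*\Omega$ is regular on $Q$. It comes from $U$ because $\bP^c$ has no holomorphic forms of positive degree. Hence, at a general point, the image of $d\psi$ is orthogonal to the $c$-dimensional image of the vertical tangent space.
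\end{proof}

A \emph{ruling} consists of such a fibration $\pi:Q\to U$, with $c\geq1$ and $\dim U=2n-2c$, and a morphism $\psi:Q\to M$ which is generically finite onto its image. We require that the class $\ell=(C,e)$ of a line in a fibre has $C\neq0$, and we call $\ell$ the class of the ruling. We say that the ruling has \emph{enough rational curves} if $U$ is a point, or if the curves of geometric genus zero are Zariski dense in $U$.

We will use two density theorems. Every projective $K3$ surface contains infinitely many rational curves \cite[Thm.~A]{cgl}. Every projective manifold of $K3^{[m]}$ type whose Picard rank is at least two and not maximal contains infinitely many uniruled divisors \cite[Thm.~1.4(1)]{bmp}.

\begin{prop}\label{facet}
Assume $\rho\leq4$, and let $w_0$ be a very general point of a facet other than $r^\perp$. There is a ruling with enough rational curves whose class $\ell$ generates the orthogonal of $w_0$ in $\Lambda/\bZ v$. This class is not induced.
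\end{prop}

\begin{proof}
Write $w_0=H-t\delta$, so that $t>0$. A nonzero class $(C,e)$ orthogonal to $w_0$ has $C\neq0$, and it is not induced by Lemma~\ref{induced}.

The lattice $\cH=w_0^\perp\cap\Lambda$ has signature $(1,1)$. A class $a$ defining the wall gives a decomposition $v=a+b$ into independent classes of $\cH$ with
\begin{equation}\label{ab}
a^2,\ b^2\geq-2,\qquad (a,v),\ (b,v)\geq0 .
\end{equation}
If the triangle with vertices $0,a,v$ contains another lattice point $a'=\lambda a+\mu v$, then $a'$ and $v-a'=\lambda b+(1-\lambda-\mu)v$ again satisfy \eqref{ab}. So we may assume that $a,b$ is a basis of $\cH$.

If $a^2=-2$, then $(a,b)=(a,v)+2\geq2$, and likewise if $b^2=-2$. Otherwise $a$ and $b$ lie in the closed positive cone of $\cH$, so $(a,b)>\sqrt{a^2b^2}$. Hence either $(a,b)\geq2$, or one of $a,b$ is isotropic and has pairing $1$ with $v$.

In the second case $M\simeq S^{[n]}$ for a projective $K3$ surface $S$, and the facet gives the Hilbert--Chow contraction of $S^{[n]}$ \cite[Thm.~5.7(a), \S8, \S10]{bm}. The exceptional divisor is generically a $\bP^1$-bundle over $S\times S^{[n-2]}$ whose fibres have primitive class. This is the required ruling.

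Assume now that $c:=(a,b)-1\geq1$. Choose $u_0\in w_0^\perp$ near $v$, positive on $a$ and $b$. Take $(u,w)$ very general and close to $(u_0,w_0)$, with $w\in\cA$, and let $\sigma$ be the stability condition of Lemma~\ref{stable}, with central charge $Z=Z_{u,w}$. For $x\in\{a,b,v\}$, the moduli space $M_\sigma(x)$ of stable objects is nonempty, irreducible, smooth and projective of dimension $x^2+2$. It is a point, a $K3$ surface, or of $K3^{[m]}$ type with Picard rank $\rho+1$ \cite[\S\S2--3]{bm}. In particular $M_\sigma(v)=M$.

Name the classes so that $(w,a)>0$. Let $A\in M_\sigma(a)$ and $B\in M_\sigma(b)$, with phases slightly below and slightly above $1$. As in \cite[Lem.~9.3]{bm}, every nonsplit extension
\[
A\longrightarrow E\longrightarrow B
\]
is stable. Indeed, the stable factors of $E$ have central charges in the narrow cone spanned by $Z(a)$ and $Z(b)$, with sum $Z(v)$. Having square at least $-2$, their classes lie in a finite set independent of $(u,w)$. For $(u,w)$ close enough to $(u_0,w_0)$ they therefore lie in $\cH$, hence in $\bZ_{\geq0}a+\bZ_{\geq0}b$. So if $E$ is not stable, it is destabilized by a stable object $B'$ of class $b$. Since $\Hom(B',A)=0$, the composite $B'\to B$ is an isomorphism, and the extension splits.

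We have $\dim\Ext^1(B,A)\geq(a,b)$. Over a dense open subset $U\subset M_\sigma(a)\times M_\sigma(b)$, the spaces $\bP\Ext^1(B,A)$ thus form a $\bP^{c'}$-fibration $Q\to U$ with $c'\geq c$, and we get a morphism $\psi:Q\to M$. Here $\dim U=a^2+b^2+4=2n-2c$. Over a line in a fibre, the family is an extension of $B\boxtimes\cO$ by $A\boxtimes\cO(1)$. The line therefore has class $2a+b\equiv a$ modulo $v$, which generates $\cH/\bZ v$. In particular $\psi$ is finite on fibres.

Mukai's symplectic form is computed from the Chern character of a family, so it is additive in extensions. Hence $\psi^*\Omega$ is the pull-back of the symplectic form of $U$, and the kernel of $d\psi$ is vertical. It follows that $\psi$ is generically finite. Lemma~\ref{mumford} gives $2n-2c+c'\leq2n-c'$, so $c'=c$. Finally, there are enough rational curves by the two density theorems.
\end{proof}

\subsection{The incidence calculation}

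\begin{prop}\label{full}
If the class of a ruling is not induced, then its general fibre is full.
\end{prop}

\begin{proof}
We may shrink $U$ and replace it by a generically finite cover. Let $\bar\psi:Q\to X^{(n)}$ be the induced map. It is finite on the fibres of $\pi$, since $C\neq0$. Write $\psi^*\Omega=\pi^*\eta$. The image of $\psi$ has codimension $c$, so the radical of $\psi^*\Omega$ has dimension at most $c$ at a general point. We may therefore assume that $\eta$ is symplectic.

\smallskip
\emph{Claim.} Let $W\subset Q$ be an irreducible subvariety of codimension $j$ dominating $U$. Then $\bar\psi|_W$ is generically finite, and the general cycle in $\bar\psi(W)$ has at least $n-j$ distinct points.

\smallskip
Let $\lambda_1,\dots,\lambda_s$ be the multiplicities of this cycle. The corresponding stratum of $X^{(n)}$ has dimension $2s$ and carries the symplectic form $\sum\lambda_i\,\mathrm{pr}_i^*\Omega_X$. By \cite{mumford}, its pull-back to a dense open subset of $W$ is $\psi^*\Omega=\pi^*\eta$. At a general point of $W$, the radical of this form is $\ker d(\pi|_W)$, of dimension $c-j$. So $\ker d(\bar\psi|_W)\subset\ker d(\pi|_W)$. Since $(\pi,\bar\psi)$ is quasi-finite, $d(\bar\psi|_W)$ is generically injective. Its image is a subspace of dimension $2n-c-j$, with radical of dimension $c-j$, in a symplectic space of dimension $2s$. Hence $2s\geq2n-2j$, which proves the claim.

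\smallskip
Let $F\simeq\bP^c$ be a general fibre. By the claim for $j=0$, the general subscheme in $F$ is reduced. By the claim for $j=1$, only two points collide along each component of the divisor of nonreduced subschemes. The local monodromies are thus trivial or transpositions, and they generate the monodromy group because $F$ is simply connected. It remains to prove that this group is transitive.

Suppose it is not. After a base change we can write $\bar\psi=\bar\psi_1+\bar\psi_2$, where $\bar\psi_i:Q\to X^{(n_i)}$ and $n_i\geq1$. The $\bar\psi_i$ are morphisms, because $Q$ is normal and addition of cycles is finite. Each of them is either finite or constant on $F$. If both are finite, Lemma~\ref{mumford} gives
\[
2n-c=\dim\bar\psi(Q)\leq(2n_1-c)+(2n_2-c)=2n-2c,
\]
which is absurd. So one of them is constant on the fibres. After a further base change,
\[
\bar\psi=\bar\psi'+x\circ\pi,\qquad \bar\psi':Q\to X^{(n-1)},\quad x:U\to X .
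\]

Let $W$ be a component of the locus where $x\circ\pi$ lies in the support of $\bar\psi'$. Assume that it dominates $U$, and let $j$ be its codimension. On $W$, the cycle $\bar\psi'$ determines $\bar\psi$ up to finitely many choices. The claim and Lemma~\ref{mumford} give
\[
2n-c-j=\dim\bar\psi(W)\leq\dim\bar\psi'(Q)\leq2(n-1)-c ,
\]
so $j\geq2$. A general line in $F$ therefore avoids this locus. Its incidence curve is the disjoint union of a constant section and a flat family of length $n-1$. Thus $\ell$ is induced, a contradiction.
\end{proof}

\begin{prop}\label{criterion}
Consider a ruling with enough rational curves. Assume that its class $\ell$ is neither induced nor proportional to $(R,n-1)$ for a smooth rational curve $R\subset X$. Then $M$ contains a full covering rational surface. If $n=2$, it can be taken to be swept out by rational curves of class $\ell$ parametrized by a rational curve.
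\end{prop}

\begin{proof}
We first find a rational variety $T\to M$ which is full and covering. After shrinking $U$, all fibres $Q_z$ are full. If the general one is covering, take $T=Q_z$.

Otherwise the incidence correspondence of $Q_z$ maps onto an integral curve $C_z\subset X$. Being rational, $Q_z$ maps generically finitely to one complete linear system $|N_z|$ of degree $n$ on the normalization of $C_z$. After shrinking $U$, these systems form a family of projective spaces whose image in $X^{(n)}$ contains $\bar\psi(Q)$. Lemma~\ref{mumford} then shows that $\dim|N_z|=c$.

Suppose that $U$ is a point. Then $c=n$, so $C_z$ is rational. The Hilbert scheme $C_z^{[n]}$ is irreducible \cite{aik}, hence equal to $\psi(Q)$. All curves in $\psi(Q)$ have class proportional to $\ell$, whereas a singular point of $C_z$ would give a curve of class $r$ in $C_z^{[n]}$. So $C_z$ is smooth and $\ell$ is proportional to $(C_z,n-1)$, which we excluded.

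Thus $\dim U>0$. Shrink $U$ so that every fibre meets the quasi-finite locus of $\psi$. Let $\Gamma\to U$ be the normalization of a rational curve, and put $T=Q\times_U\Gamma$. This variety is rational by Tsen's theorem, and it is full because its fibres are. If it were not covering, its incidence correspondence would map to a single curve $C_z$. Then $T$ would map generically finitely to $|N_z|$, which is impossible as $\dim T=c+1$.

Now identify $T$ birationally with a projective space and take a general plane in it. This plane is covering, and it is full by Bertini's theorem applied to the Galois closure of $Y_T\to T$. Its image in $M$ is a full covering surface, which is rational by Castelnuovo's theorem. If $n=2$, then $T$ is itself a plane or a $\bP^1$-bundle over $\Gamma$, and the last assertion follows.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

There are three cases, according to whether we use curves of small genus on $X$, a birational contraction of $M$, or a Lagrangian fibration.

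\subsection{The case of small genus}\label{ss:small}

Assume that $X$ contains a smooth curve $C$ of genus $g$ with $1\leq g\leq n-1$. A general $N\in\Pic^n(C)$ is nonspecial and base point free. The divisors with at most $n-2$ distinct points have codimension two in $C^{(n)}$, so a general pencil in $|N|$ avoids them. Such a pencil defines a simply branched cover, with monodromy group $S_n$. For $g=1$ this holds for every $N$, by translation.

It is enough to extend $C$ and $N$ to a family of curves covering $X$, with a line bundle, over a rational curve $\Gamma$. Indeed, the pencil then extends because $N$ is nonspecial. We obtain a full covering map $\Gamma\times\bP^1\dashrightarrow M$, and $P$ is its image.

If $g=1$, pull back the elliptic fibration $|C|$ to a rational multisection $\Gamma$, and take $n$ times the resulting section.

If $g\geq2$, let $x\in C$ be very general. The class of $(2g-2)x-K_C$ lies in none of the countably many proper closed subgroups of the Jacobian, since $C$ generates the Jacobian. Hence the line bundles
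\[
\cO_C\bigl(nx+j((2g-2)x-K_C)\bigr),\qquad j\in\bZ,
\]
are Zariski dense in $\Pic^n(C)$, and we may take $N$ among them. They all extend over a pencil in $|C|$ which contains $C$ and has $x$ as a base point.

\subsection{The case of a birational contraction}\label{ss:contraction}

For the rest of this section we assume that $X$ contains no smooth curve of genus $g$ with $1\leq g\leq n-1$. In particular $X$ is not elliptic. So $\NS(X)$ has no nonzero isotropic class, and $\rho\leq4$ by Meyer's theorem.

Call a facet \emph{good} if it is orthogonal neither to $r$ nor to a class $(R,n-1)$ with $R$ a smooth rational curve. If a good facet exists, Theorem~\ref{mainthm} follows from Propositions~\ref{facet} and \ref{criterion}.

\begin{lem}\label{dichotomy}
If there is no good facet, then $\Pic(X)=\bZ L$ with $L$ ample and $L^2=2d$, the number $\tau=\sqrt{d/(n-1)}$ is rational, and $L-\tau\delta$ is nef.
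\end{lem}

\begin{proof}
Let $R$ range over the smooth rational curves of $X$. By assumption, a class $H-t\delta$ in the positive cone is ample as soon as $t>0$ and $H\cdot R>(n-1)t$ for all $R$. Let $\cK$ be the set of real classes $H$ in the positive cone of $X$ with $H\cdot R\geq n-1$ for all $R$. We claim that $\cK$ contains a class with $H^2<2n-2$.

Suppose not. Then $H-\delta$ is nef for every $H\in\cK$. Put $\Sigma_H=\{R:H\cdot R=n-1\}$, and assume that $R_1\cdot R_2\geq2$ for two curves of $\Sigma_H$. Then $D=R_1+R_2$ is nef. As $X$ is not elliptic, $D$ is big and base point free \cite[Ch.~2]{huybrechts}. Let $g\geq2$ be the genus of a smooth member. The Hodge index theorem gives
\[
4(n-1)^2=(H\cdot D)^2\geq(2n-2)(2g-2),
\]
so $g\leq n$, and therefore $g=n$. A curve of genus $n$ has a pencil of degree $n$. This pencil has class $(D,2n-1)$, on which $H-\delta$ has degree $-1$, a contradiction.

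So distinct curves of $\Sigma_H$ have intersection number at most $1$. Their dual graph contains no extended Dynkin diagram, since there is no isotropic class. Hence it is a union of $ADE$ diagrams, and $\Sigma_H$ is a basis of a negative definite lattice.

Choose $H\in\cK$ with $|\Sigma_H|$ maximal, and let $H'$ be its projection to $\Sigma_H^\perp$. As $x$ increases from $0$, the class $H-xH'$ keeps its degrees on $\Sigma_H$, and its square decreases to $0$. The hyperplanes $\{H\cdot R=n-1\}$ are locally finite in the positive cone, and by maximality the path meets no new one there. So it stays in $\cK$ while its square is positive. This contradiction proves the claim.

Add small ample classes to the class given by the claim, and rescale. We obtain a nonempty open cone of ample classes $L$ such that $L-t\delta$ is ample whenever $0<t<\sqrt{L^2/(2n-2)}$. By Lemma~\ref{pell}, $(n-1)L^2/2$ is a square for every integral $L$ in this cone. The cone meets every residue class of $\NS(X)$ modulo any prime. Modulo a large prime, a nondegenerate quadratic form of rank at least two takes nonsquare values. Hence $\rho=1$, and the lemma follows.
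\end{proof}

\subsection{The case of a Lagrangian fibration}\label{ss:lagrangian}

We are left with the situation of Lemma~\ref{dichotomy}. The rational class $D=L-\tau\delta$ is nef and isotropic. By \cite[Thm.~1.5]{bm}, its primitive integral multiple defines a Lagrangian fibration $f:M\to\bP^n$. Let $J$ be a general fibre, an abelian variety. Both $L$ and $\delta$ are ample on $J$.

\begin{lem}\label{fibre}
The fibre $J$ is covering.
\end{lem}

\begin{proof}
Otherwise $J$ maps finitely and birationally onto $C_1^{(n_1)}+\dots+C_s^{(n_s)}\subset X^{(n)}$ for distinct integral curves $C_i$. Then $J\simeq\prod\widetilde C_i^{(n_i)}$, where $\widetilde C_i$ is the normalization. A symmetric power of order at least two of a curve is not an abelian variety, so every $n_i$ is $1$. The nonreduced subschemes then have codimension at least two in $J$. This contradicts the ampleness of $\delta|_J$.
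\end{proof}

On $X^{[n-1]}$ the class $D=L-\tau\delta$ has positive square. It is also positive on every curve: use Lemma~\ref{induced}, or the relative ampleness of $-\delta$ if the curve is contracted in $X^{(n-1)}$. By the base point free theorem it is ample there. So there is an $\epsilon>0$ such that
\begin{equation}\label{gap}
D\cdot\ell\geq\epsilon\,L\cdot\ell\qquad\text{for every induced class }\ell .
\end{equation}

We now use fibrewise multiplication, in the manner of \cite{ht}. The generic fibre of $f$ is a torsor of finite order under an abelian variety. For $m$ congruent to $1$ modulo this order, there is a rational map $\varphi:M\dashrightarrow M$ over $\bP^n$ which acts on $J$ as multiplication by $m$, up to translation. Fix such an $m$ with $m^2\epsilon>1$. The indeterminacy locus $I$ of $\varphi$ has codimension at least two and is disjoint from $J$.

Restriction to $J$ shows that $\varphi^*L=m^2L+yD$ for some $y$. A multiple of this class is generated by sections outside $I$. It is therefore nonnegative on $r$, and so $y\geq0$.

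Next we choose a rational curve $R\subset X$ such that $R+\xi$ avoids $I$ for general $\xi\in X^{[n-1]}$. The set of pairs $(x,\xi)$ with $x\notin\xi$ and $x+\xi\in I$ has dimension at most $2n-2$. Let $I'$ be a component dominating $X^{[n-1]}$. Its projection to $X$ is not a single point $x$. For otherwise $I$ would contain the irreducible variety of all subschemes through $x$, which meets $J$ by Lemma~\ref{fibre}. So $I'\subset R\times X^{[n-1]}$ for at most one $R$. For all other $R$, the intersection $I'\cap(R\times X^{[n-1]})$ does not dominate $X^{[n-1]}$.

As $X$ contains infinitely many rational curves, a suitable $R$ exists. We may also assume that $\varphi$ does not contract the divisor $R+X^{[n-1]}$. With $\nu:\bP^1\to R$ the normalization and $U\subset X^{[n-1]}$ a small dense open set, we get a morphism
\[
\psi:\bP^1\times U\longrightarrow M,\qquad (s,\xi)\longmapsto\varphi(\nu(s)+\xi).
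\]
This is a ruling with $c=1$ and enough rational curves. Its class satisfies
\[
D\cdot\ell=L\cdot R,\qquad L\cdot\ell=(m^2+y)\,L\cdot R ,
\]
so it is not induced, by \eqref{gap}. Since $\rho=1$, there is no smooth rational curve on $X$. Proposition~\ref{criterion} applies, and Theorem~\ref{mainthm} is proved. \qed

\section{Double planes in positive characteristic}\label{sec:p}

By the Lefschetz principle, the results above hold over any algebraically closed field of characteristic zero. The first assertion of Theorem~\ref{charp} is then a consequence of the next proposition.

\begin{prop}\label{double}
Let $X$ be a $K3$ surface over an algebraically closed field $k$ of characteristic $p>0$. There is a full covering map $\bP^2\dashrightarrow X^{[2]}$.
\end{prop}

\begin{proof}
Suppose first that $X$ is unirational, say $k(X)\subset k(x,y)$. The involutions $x\mapsto c-x$ and $y\mapsto c-y$, for $c\in k^*$, have rational quotients and no common nonconstant invariant. So one of them moves some element of $k(X)$, and its orbits give the required family.

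From now on $X$ is not unirational. If $\NS(X)$ has a nonzero isotropic class, then $X$ has a genus one fibration. It is elliptic, because quasi-elliptic $K3$ surfaces are unirational. It has a rational multisection by the Bogomolov--Mumford theorem, which holds in every characteristic \cite{liliedtke}. After base change to this multisection, the orbits of fibrewise inversion give the required family.

We may thus assume that $\NS(X)$ has no nonzero isotropic class, so that $\rho\leq4$.

\smallskip
\emph{Lifting.} Supersingular $K3$ surfaces have Picard rank $22$, so $X$ has finite height. The deformations of $X$ preserving $\Pic(X)$ are therefore parametrized by $W(k)[[t_1,\dots,t_{20-\rho}]]$; see \cite[\S4]{lm} and \cite[\S2]{cgl} for these two facts. Let $\cO$ be the local ring of the exceptional divisor in the blow-up of the closed point. Over this discrete valuation ring we get a smooth projective family $\mathcal X$ of $K3$ surfaces. Its geometric special fibre $X_0$ is a base extension of $X$. Its geometric generic fibre $X_1$ has characteristic zero and the same Picard group. If $\rho=1$, then $X_1$ is generic in its moduli space.

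The chamber of Lemma~\ref{stable} for $X_0$ is nef on $X_0^{[2]}$, hence on $X_1^{[2]}$. It is thus the ample cone of $X_1^{[2]}$. So every nef class on $X_1^{[2]}$ is nef on $X_0^{[2]}$.

\smallskip
\emph{The generic fibre.} We claim that $X_1^{[2]}$ has a nef class $w_0$ and a covering surface with the following property. The surface is swept out by rational curves parametrized by a rational curve, and their class $\ell$ generates the orthogonal of $w_0$ in $\Lambda/\bZ v$.

The surface $X_1$ satisfies the assumption of \S\ref{ss:contraction} for $n=2$. If there is a good facet, the claim follows from Propositions~\ref{facet} and \ref{criterion}.

Otherwise $\rho=1$ and $d=\tau^2$, and we take $w_0=D=L-\tau\delta=f^*\cO(1)$. Here $\tau\geq2$, since for $d=1$ the class $D$ is negative on the $g^1_2$ of a curve in $|L|$. We use the surface of \cite[\S2.2]{moretti}. By Sawon \cite{sawon}, $f$ is a twisted compactified Jacobian of the genus two curves on a $K3$ surface $S$ of degree two, a twisted Fourier--Mukai partner of $X_1$. As $X_1$ is generic, so is $S$, and one of these curves is rational with two nodes. The corresponding fibre of $f$ is irreducible with normalization $\bP^1\times\bP^1$. It is covering by Lemma~\ref{fibre}, because the degree of the incidence correspondence over $X_1$ is the same for all fibres.

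Let $(e_1,e_2)$ be the bidegree of $L$ on $\bP^1\times\bP^1$. Each $e_i$ is a positive multiple of $2d$. Fujiki's formula gives
\[
2e_1e_2\leq\int L^2D^2=2(L,D)^2=8d^2 .
\]
Hence $e_1=e_2=2d$. The lines of $\bP^1\times\bP^1$ thus have the primitive class $(L,2\tau)$, and the claim is proved.

\smallskip
\emph{Specialization.} The class $w_0$ is nef on both fibres of $\mathcal X^{[2]}$. So on neither fibre is $\ell$ a sum of two nonzero effective classes. A stable map of genus zero and class $\ell$ therefore has domain $\bP^1$ and is birational onto its image. In particular it has no automorphisms, even infinitesimal ones. These maps are thus parametrized by a projective $\cO$-scheme $\cB$, which carries a universal $\bP^1$-fibration \cite{ao}.

For a complete curve $\Gamma$ in a fibre of $\cB$, let $\deg(\Gamma)$ be the degree, over the $K3$ surface, of the incidence correspondence of the ruled surface over $\Gamma$. Up to a constant factor, it is the self-intersection on that correspondence of an ample class pulled back from $\mathcal X$. The universal incidence curve is flat over $\cB$, so $\deg$ extends linearly to $1$-cycles and is preserved by specialization.

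The claim gives a rational curve $\Gamma$ in the geometric generic fibre of $\cB$ with $\deg(\Gamma)>0$. After a finite extension of $\cO$, it specializes to a sum of rational curves, and one of these has positive $\deg$. The ruled surface $T$ over its normalization is rational, and $T\to X_0^{[2]}$ is covering.

If $T$ were not full, every reduced component of $Y_T$ would be birational or purely inseparable over $T$. Then $X_0$, and with it $X$, would be unirational. So $T$ is full. Finally, we spread out over a $k$-variety and take a general $k$-point to obtain a full covering map over $k$.
\end{proof}

\section{Applications and questions}\label{sec:app}

The following two proofs also give the remaining assertions of Theorem~\ref{charp}, with Proposition~\ref{double} in place of Theorem~\ref{mainthm}.

\begin{proof}[Proof of Theorem~\ref{gonthm}]
Resolve a full covering map by a birational morphism $S\to\bP^2$, and let $Y\subset S\times X$ be the universal subscheme. It is finite and flat over $S$ and surjects onto $X$. Given $x_1,\dots,x_s\in X$ with $s\geq2$, choose $y_i\in S$ whose subscheme contains $x_i$. Fix an affine chart $\bA^2\subset\bP^2$ containing the images of the $y_i$. Let $V\subset\bA^2$ be a dense open set over which $S\to\bP^2$ is an isomorphism and $Y$ is \'etale. Let $\widetilde V\to V$ be the associated connected $S_n$-cover, and pick $y_0\in V$.

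Fix distinct scalars $t_0,\dots,t_s$. For each $i$, choose a formal arc through $y_i$ not contained in the exceptional locus, and interpolate the images of these arcs to a high order $N$ by a polynomial map $\gamma_0:\bA^1\to\bA^2$. Then every map
\[
\gamma(t)=\gamma_0(t)+(\alpha+\beta t)\prod_{i=0}^s(t-t_i)^N,\qquad(\alpha,\beta)\in\bA^2\times\bA^2,
\]
lifts to a curve $\bP^1\to S$ sending $t_i$ to $y_i$.

Away from the $t_i$, the evaluation map $\bA^4\times\bA^1\to\bA^2$ is a trivial fibration with irreducible fibres. So the pull-back of $\widetilde V$ is irreducible. It has a section over $\bA^4\times\{t_0\}$, hence its generic fibre over $\bA^4$ is geometrically irreducible. Thus a general $\gamma$ is full. Its incidence curve $Y_\gamma$ is integral, and its image $C\subset X$ contains all the $x_i$. Since $Y_\gamma$ dominates $C$, the gonality of $C$ is at most $n$. So far the characteristic plays no role.

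We now work over $\bC$ and show that the gonality is exactly $n$. Consider the pairs in $V\times V$ whose subschemes share a point over which $Y\to X$ is finite. They form a set of dimension at most two. For $t\neq t'$ outside the $t_i$, the map $(\alpha,\beta)\mapsto(\gamma(t),\gamma(t'))$ is an isomorphism. So a general $\gamma$ gives only finitely many such pairs $(t,t')$, and $Y_\gamma\to C$ is birational.

The normalization of $C$ therefore has a map of degree $n$ to $\bP^1$ with monodromy group $S_n$, and this map has no nontrivial factorization. If there were also a map of smaller degree, the Castelnuovo--Severi inequality would bound the genus by $(n-1)^2$. But curves of geometric genus $g$ on $X$ move in families of dimension at most $g$ \cite[\S2]{cgl}. If we add $n^2$ very general points to the $x_i$ at the start, the genus is at least $n^2$, and the gonality is $n$.
\end{proof}

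\noindent{\bf Question.} Does Theorem~\ref{mainthm} hold for $n\geq3$ in every characteristic? The specialization of Section~\ref{sec:p} does not control the monodromy in this range.

\begin{proof}[Proof of Theorem~\ref{arithm}]
Suppose that a geometrically full covering map $\bP^2\dashrightarrow X^{[n]}$ is defined over a global field $k'$. By Hilbert's irreducibility theorem, for a Zariski dense set of points of $\bP^2(k')$ the corresponding subscheme is a closed point of degree $n$ with Galois group $S_n$. These points are dense in $X$, since the incidence correspondence is irreducible and dominates $X$. For each fixed $n$, such a map exists over $\bar k$, hence over a finite extension of $k$.

It remains to find one extension that works for all large $n$. Take a pencil of hyperplane sections of $X$ whose generic member $C$ is smooth, say of genus $g$. Let $k_1$ be a finite extension over which the pencil has a rational base point $x$. For $n\geq2g+1$ the bundle $\cO_C(nx)$ is very ample, so a general pencil of its sections is simply branched. Such a pencil can be chosen over the infinite field $k_1(\bP^1)$. As in \S\ref{ss:small}, it gives a full covering map defined over $k_1$. We take $k'$ to contain $k_1$ and the fields needed for $2\leq n\leq2g$.
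\end{proof}

\noindent{\bf Question.} Is the union of the full covering rational surfaces Zariski dense in $X^{[n]}$? The surfaces obtained above from a good facet all lie in the exceptional locus of one contraction.

\end{document}
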